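\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{prop}{PROPOSITION}
\newtheorem{lem}[prop]{LEMMA}
\newtheorem{thm}[prop]{THEOREM}
\newcommand{\C}{\mathbf{C}}
\newcommand{\mnd}{\mathcal{M}(n,d)}
\newcommand{\HS}{H^{*}}
\newcommand{\TC}{T_{\C}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\ad}{\operatorname{ad}}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1:}}{\hfill$\Box$\par\medskip}
\title{The Pontryagin rings of moduli spaces of stable bundles\\
by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

Let $\Sigma$ be a compact Riemann surface of genus $g\geq 2$, let $n\geq 2$
and $d$ be coprime, and let $\mnd$ be the moduli space of stable bundles on
$\Sigma$ with rank $n$ and a fixed determinant of degree $d$. Narasimhan and
Seshadri \cite{NS} identified $\mnd$ with a space of unitary
representations. Newstead and Ramanan \cite{N} conjectured that in rank two
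its Pontryagin ring is zero above degree $4(g-1)$, and this was established
by Thaddeus \cite{T} and by Kirwan \cite{K}. Earl and Kirwan \cite{EK} then
found the sharp bound in every rank.

Cohomology is taken with rational coefficients, or with real ones where
differential forms appear. Restrict a universal bundle on $\mnd\times\Sigma$
to $\mnd\times\{\mathrm{point}\}$, and let $x_1,\dots,x_n$ be its Chern
roots, shifted to have sum zero as in the formulas of \cite{EK}. Their
elementary symmetric functions are classes
\[
a_r\in H^{2r}(\mnd)\qquad(2\leq r\leq n).
\]
The purpose of this paper is to give short proofs of the two main theorems
of \cite{EK}.

\begin{thm}\label{Pont}
Every polynomial in the Pontryagin classes of $\mnd$ which is homogeneous of
cohomological degree greater than $2n(n-1)(g-1)$ is zero.
\end{thm}

As in \cite{EK}, the same bound is obtained for the whole ring generated by
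$a_2,\dots,a_n$ (Theorem \ref{alt}). It cannot be lowered.

\begin{thm}\label{nonzero}
The Pontryagin ring of $\mnd$ is non-zero in degree $2n(n-1)(g-1)$.
\end{thm}

Earl and Kirwan prove that a class vanishes by pairing it with every class of
complementary degree. This requires the Atiyah--Bott generators of
$\HS(\mnd)$ \cite{AB} and the Jeffrey--Kirwan residue formula for all their
intersection numbers \cite{JK}. They also report an independent proof by
Jeffrey and Weitsman (cf.\ \cite{JW}). Teleman and Woodward \cite{TW} proved
the analogous vanishing of Chern classes by pairing in $K$-theory, using
their index formula. Recently Schiffmann and Vasserot \cite{SV} have computed
the graded dimension of the ring generated by the $a_r$ on the complex
character variety, using the $P=W$ theorem and BPS Lie algebras.

In rank two there is an elementary proof, due to Weitsman \cite{W}, which
treats matrix entries as sections of line bundles with no common zero. Gamse
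and Weitsman \cite{GW} extended this method to arbitrary rank, but their
bound on the number of factors in a non-zero product of first Chern classes
is larger by $(n-1)(n-2)/2$ than the one needed for Theorem \ref{Pont}.

\bigskip

We shall deduce Theorem \ref{Pont} from a dimension count. Put $N=n(n-1)/2$.
The flag bundle over $\mnd$ maps to a smooth affine variety on which the
$x_i$ are algebraic classes. That variety can be cut into pieces
$\C^p\times(\C^*)^q$ of codimension at most $(2g-1)N$, so its Chow groups
vanish in higher codimension. The bound on the codimension comes from the
fact that in a closed walk of $2L$ steps, each going up by one, going down by
one or staying level, at most $L$ steps go down. No intersection pairings and
no generators of $\HS(\mnd)$ are needed. Apart from the Narasimhan--Seshadri
theorem we use only textbook facts about Schubert cells, free quotients and
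Chow groups.

The variety and its decomposition are essentially those which Mellit
\cite{M} introduced to prove the curious hard Lefschetz property (see also
\cite{Su}). The walks go back to Deodhar \cite{De}, and the description of a
local system by flags at the vertices of a polygon follows Fock and Goncharov
\cite{FG}. What is added here is the observation that the dimensions of the
pieces give exactly the bound of Earl and Kirwan, together with a direct
construction of the pieces which uses no result of these four papers.
Theorem \ref{nonzero} is proved in \S4 by computing one Euler class, using
sections of the kind found in \cite{W,JW,GW}.

\section{Representations, cells and flags}

Let $G=SL(n,\C)$, let $B$ be its upper triangular subgroup and let
$U\subset B$ be the unipotent matrices. Put $b=\dim B=N+n-1$, so that
$\dim G=b+N$. Let $T\subset PU(n)$ and $\TC\subset PGL(n,\C)$ be the diagonal
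tori. Define $\mu:G^{2g}\to G$ by
\[
\mu(\alpha_1,\beta_1,\dots,\alpha_g,\beta_g)=
\prod_{k=1}^g\alpha_k\beta_k\alpha_k^{-1}\beta_k^{-1}.
\]
With $\zeta=e^{2\pi i d/n}$, a primitive $n$th root of unity, set
\[
R=\mu^{-1}(\zeta I)\cap SU(n)^{2g},\qquad Z=\mu^{-1}(\zeta U).
\]
Thus $R\subset Z$, and by conjugation $PU(n)$ acts on $R$ and $\TC$ acts on
$Z$. The following standard lemma holds for all $g\geq1$.

\begin{lem}\label{smooth}
At each point of $Z$ only scalar matrices commute with all the $\alpha_k$ and
$\beta_k$, and the derivative of $\mu$ is surjective.
\end{lem}

\begin{pf}
On a common invariant subspace of dimension $j$ the product of commutators
has determinant $1$, and also determinant $\zeta^j$. Hence $j$ is $0$ or $n$,
and Schur's lemma gives the first claim.

Suppose that $\xi\in\mathfrak{sl}(n,\C)$ is orthogonal, for the trace form,
to the image of $d\mu\cdot\mu^{-1}$. Put
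$\gamma=\alpha_1\beta_1\alpha_1^{-1}$. For $\tau\in\mathfrak{sl}(n,\C)$ the
variations $e^{\epsilon\tau}\alpha_1$ of $\alpha_1$ and
$\beta_1e^{\epsilon\tau}$ of $\beta_1$ show that this image contains
\[
\tau-\gamma\tau\gamma^{-1}\qquad\mbox{and}\qquad
\gamma(\alpha_1\tau\alpha_1^{-1}-\tau)\gamma^{-1}.
\]
So $\xi$ commutes with $\gamma$, then with $\alpha_1$, and hence with
$\beta_1$. As conjugation by the first commutator now fixes $\xi$, the same
argument applies to $(\alpha_2,\beta_2)$, and so on. Therefore $\xi$ is a
traceless scalar, and $\xi=0$.
\end{pf}

It follows that $Z$ is a smooth affine variety of pure dimension
\begin{equation}\label{dimZ}
\dim Z=(2g-1)(b+N)+N=2gb-(n-1)+(2g-1)N,
\end{equation}
on which $\TC$ acts freely. A free action of a reductive group on a complex
affine variety makes it a principal bundle over its affine quotient
\cite[III.1]{L}. So $X=Z/\TC$ is a smooth variety and $Z\to X$ is a principal
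$\TC$-bundle.

Similarly $\zeta I$ is a regular value of $\mu:SU(n)^{2g}\to SU(n)$, and
$PU(n)$ acts freely on the compact manifold $R$. By the theorem of Narasimhan
and Seshadri \cite{NS} (see also \cite{AB}) there is a diffeomorphism
\[
\mnd\cong R/PU(n),
\]
under which the projectivised universal bundle on
$\mnd\times\{\mathrm{point}\}$ is associated with the principal bundle $R$.
Its flag bundle is therefore
\[
\pi:R/T\to\mnd .
\]
The $x_i$ are the classes in $H^2(R/T)$ determined by $\sum x_i=0$ and
$x_i-x_j=c_1(\mathcal{L}_{ij})$, where $\mathcal{L}_{ij}$ is the line bundle
associated with the character $t_i/t_j$ of $T$. This character extends to
$\TC$, so $\mathcal{L}_{ij}$ is the pullback of an algebraic line bundle
under the map $R/T\to X$. The class
\[
\Delta=\prod_{i<j}(x_i-x_j)\in H^{2N}(R/T)
\]
is the Euler class of the tangent bundle along the fibres of $\pi$, suitably
oriented. These fibres have Euler characteristic $n!$, so integration along
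them gives
\begin{equation}\label{push}
\pi_*(\Delta\cdot\pi^*\eta)=n!\,\eta\qquad\mbox{for }\eta\in\HS(\mnd).
\end{equation}

\bigskip

By a {\em cell} we mean a variety isomorphic to $\C^p\times H$, where
$p\geq0$ and $H$ is a (possibly trivial) algebraic torus. By a {\em paving}
of a variety we mean a finite partition into reduced locally closed
subvarieties $S_1,S_2,\dots$, numbered so that each $S_1\cup\dots\cup S_j$ is
closed. Pavings pull back under morphisms, and if each piece of a paving is
paved in turn the result is again a paving. Empty pieces are discarded.

\begin{lem}\label{cells}
{\rm(i)} If $f$ is a morphism from a cell $S$ to a torus of dimension $r$,
then each connected component of a fibre of $f$ is a cell of dimension at
least $\dim S-r$.

{\rm(ii)} The quotient of a cell by a free action of $\TC$ is a cell.

{\rm(iii)} If a smooth variety $Y$ of pure dimension is paved by cells of
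codimension at most $m$, then any product of more than $m$ first Chern
classes of algebraic line bundles is zero in $\HS(Y)$.
\end{lem}

\begin{pf}
(i) An invertible regular function on $S=\C^p\times H$ is a constant times a
character of $H$. Hence $f(z,h)$ is a constant times $\phi(h)$ for some
homomorphism $\phi$, and a non-empty fibre is the product of $\C^p$ with a
coset of $\ker\phi$.

(ii) The $H$-component of the action is a morphism from the cell
$\TC\times S$ to $H$, and equals $h$ when $t=1$. By the proof of (i) it has
the form $(t,z,h)\mapsto\phi(t)h$ for a homomorphism $\phi:\TC\to H$. Then
$\ker\phi$ acts freely on $\C^p\times\{1\}$. This space has Euler
characteristic $1$, so $\ker\phi$ has no non-trivial finite subgroup, and
being a closed subgroup of a torus it is trivial. Thus
$H=\phi(\TC)\times H'$ for some subtorus $H'$, and the action identifies $S$
with $\TC\times(\C^p\times H')$.

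(iii) For $Y'$ closed in a variety $Y''$ there is an exact sequence of Chow
groups
\[
A_k(Y')\to A_k(Y'')\to A_k(Y''\setminus Y')\to0,
\]
and $A_k(\C^p)=0$ for $k<p$ \cite[\S\S1.8--1.9]{F}. A cell $S$ is open in an
affine space, so $A_k(S)=0$ for $k<\dim S$. Induction along the paving gives
$A_k(Y)=0$ for $k<\dim Y-m$. A product of more than $m$ first Chern classes,
capped with $[Y]$, lies in one of these groups. Its image in Borel--Moore
homology is Poincar\'e dual to the product in $\HS(Y)$ \cite[\S19.1]{F}.
\end{pf}

\medskip

Lastly we recall the Bruhat decomposition (see \cite[\S8.3]{Sp} and
\cite[\S1.2]{DL}). Let $\Fl=G/B$ be the variety of complete flags in $\C^n$
and let $E$ be the standard flag. For a permutation $w$, of length $\ell(w)$,
let $wE$ be the flag defined by the ordered basis $e_{w(1)},\dots,e_{w(n)}$.
The Schubert cells $\Omega_w=B\cdot wE$ pave $\Fl$, and $\Omega_1=\{E\}$. The
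$G$-orbits of the pairs $(E,wE)$ pave $\Fl\times\Fl$. A pair $(F,F')$ in the
orbit of $(E,wE)$ is said to be {\em in position} $w$, and then $(F',F)$ is
in position $w^{-1}$.

\begin{itemize}
\item[(B1)] The orbit map $B\to\Omega_w$ has an algebraic section. The
stabiliser $B_w\subset G$ of $(E,wE)$ is cut out of $B$ by the vanishing of
$\ell(w)$ entries above the diagonal, so it is a cell of dimension
$b-\ell(w)$.

\item[(B2)] Let $w=s_1\cdots s_l$ be a reduced word in the simple
transpositions. The variety of sequences of flags $(E_0,\dots,E_l)$ with each
$(E_{j-1},E_j)$ in position $s_j$ is mapped isomorphically, by taking
$(E_0,E_l)$, onto the variety of pairs in position $w$.

\item[(B3)] Let $s$ be a simple transposition. If the variety
\[
\{F\in\Omega_{y'}:(yE,F)\mbox{ is in position }s\}
\]
is non-empty, then $\ell(y')-\ell(y)$ is $1$, $0$ or $-1$, and the variety is
accordingly $\C$, $\C^*$ or a point.
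\end{itemize}

To see (B3), let $s=(i,i+1)$. The flags $F$ with $(yE,F)$ in position $s$ are
obtained from $yE$ by replacing $e_{y(i)}$ with $e_{y(i+1)}+ze_{y(i)}$ in the
$i$-dimensional subspace, for $z\in\C$. If $y(i)<y(i+1)$ then
$\ell(ys)=\ell(y)+1$ and they all lie in $\Omega_{ys}$. Otherwise
$\ell(ys)=\ell(y)-1$, and $F$ lies in $\Omega_{ys}$ for $z=0$ and in
$\Omega_y$ for $z\neq0$.

\section{The Pontryagin Ring: Proof of Theorem \ref{Pont}}

The following description of the Pontryagin ring is known \cite{E}. It can be
read off from $R$.

\begin{prop}\label{Pontgen}
The Pontryagin ring of $\mnd$ consists of the symmetric polynomials in the
$N$ quantities $(x_i-x_j)^2$, $i<j$. In particular it lies in the ring
generated by $a_2,\dots,a_n$.
\end{prop}

\begin{pf}
Let $\ad R=R\times_{PU(n)}\mathfrak{su}(n)$. The tangent bundle of
$SU(n)^{2g}$ is equivariantly trivial with fibre $\mathfrak{su}(n)^{2g}$. The
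normal bundle of the regular level set $R$ and the tangent bundle along the
orbits in $R$ are both equivariantly trivial with fibre $\mathfrak{su}(n)$.
Hence
\[
T\mnd\oplus(\ad R)^{\oplus2}\cong(\ad R)^{\oplus2g},
\]
and the total Pontryagin classes satisfy $p(\mnd)=p(\ad R)^{2g-2}$. Since
$2g-2\neq0$, the binomial series expresses $p(\ad R)$ in terms of $p(\mnd)$,
so their components generate the same ring. Finally
$\pi^*p(\ad R)=\prod_{i<j}(1+(x_i-x_j)^2)$, and $\pi^*$ is injective by
(\ref{push}).
\end{pf}

Theorem \ref{Pont} is therefore contained in

\begin{thm}\label{alt}
Every polynomial in $a_2,\dots,a_n$ which is homogeneous of cohomological
degree greater than $2n(n-1)(g-1)$ is zero in $\HS(\mnd)$.
\end{thm}

This in turn follows from

\begin{prop}\label{main}
The variety $Z$ is paved by $\TC$-invariant cells of dimension at least
$2gb-(n-1)$.
\end{prop}

Indeed, by (\ref{dimZ}) and Lemma \ref{cells}(ii), the quotients of these
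cells are cells of codimension at most $(2g-1)N$ which pave $X$. By Lemma
\ref{cells}(iii), pulled back along $R/T\to X$, every product of more than
$(2g-1)N$ of the $x_i$ is zero. If $\eta$ is as in Theorem \ref{alt} then
$\pi^*\eta$ is a homogeneous polynomial in the $x_i$ of degree greater than
$(2g-2)N$. As $\Delta$ has degree $N$ in the $x_i$, we get
$\Delta\cdot\pi^*\eta=0$, and so $\eta=0$ by (\ref{push}).

\medskip

\begin{pf}[Proof of Proposition \ref{main}]
It is enough to pave $Z'=\mu^{-1}(B)$ by $\TC$-invariant cells $S$ of
dimension at least $2gb$. For then $S\cap Z$ is a fibre of the morphism
$S\to B/U\cong(\C^*)^{n-1}$ induced by $\mu$. Its components are cells of
dimension at least $2gb-(n-1)$ by Lemma \ref{cells}(i), and they are
invariant because $\TC$ is connected.

\medskip

{\em The pieces.} Given a point of $G^{2g}$, put $F_{4g}=E$ and define flags
successively, for $k=g,\dots,1$, by
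\[
F_{4k-3}=\beta_k^{-1}F_{4k},\quad
F_{4k-2}=\alpha_k^{-1}F_{4k-3},\quad
F_{4k-1}=\beta_kF_{4k-2},\quad
F_{4k-4}=\alpha_kF_{4k-1}.
\]
Then $F_0=\mu E$, so the point lies in $Z'$ exactly when $F_0=E$. The four
equations may be rewritten as
\begin{equation}\label{glue}
\begin{aligned}
\alpha_k(F_{4k-1},F_{4k-2})&=(F_{4k-4},F_{4k-3}),\\
\beta_k(F_{4k-3},F_{4k-2})&=(F_{4k},F_{4k-1}).
\end{aligned}
\end{equation}
So a point of $Z'$ amounts to a closed polygon of flags
$E=F_0,F_1,\dots,F_{4g}=E$, together with $2g$ matrices which identify its
sides in pairs as in (\ref{glue}). In particular the successive sides
$(F_{i-1},F_i)$ are in positions
\[
u_1,\ v_1,\ u_1^{-1},\ v_1^{-1},\ \dots,\ u_g,\ v_g,\ u_g^{-1},\ v_g^{-1}
\]
for some permutations $u_k,v_k$.

First pave $Z'$ according to the values of the $u_k$ and $v_k$. On a given
piece choose a reduced word for the position of each side, and concatenate
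these words to obtain $s_1,\dots,s_{2L}$, where
\[
L=\sum_{k=1}^g\bigl(\ell(u_k)+\ell(v_k)\bigr).
\]
By (B2) the polygon refines uniquely, and algebraically, to a sequence of
flags $E=E_0,E_1,\dots,E_{2L}=E$ with $(E_{j-1},E_j)$ in position $s_j$. Now
pave further according to the Schubert cells $\Omega_{y_j}$ which contain the
$E_j$. Note that $y_0=y_{2L}=1$. Let $S$ be one of the resulting pieces.
Conjugating the matrices by $t\in\TC$ moves all the flags by $t$, which
preserves positions and Schubert cells. Hence $S$ is $\TC$-invariant.

\medskip

{\em Choosing the flags.} Let $\Gamma$ be the variety of all sequences
$(E_0,\dots,E_{2L})$ with $E_j\in\Omega_{y_j}$ and $(E_{j-1},E_j)$ in
position $s_j$. We choose the flags one at a time, starting from $E_0=E$.
By (B1) there is an element of $B$, depending algebraically on $E_{j-1}$,
which carries $y_{j-1}E$ to $E_{j-1}$. It identifies the possible choices of
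$E_j$ with the fixed variety
\[
Q_j=\{F\in\Omega_{y_j}:(y_{j-1}E,F)\mbox{ is in position }s_j\}.
\]
Thus $\Gamma\cong Q_1\times\dots\times Q_{2L}$. By (B3) each $Q_j$ is $\C$,
$\C^*$ or a point, according as $\ell(y_j)-\ell(y_{j-1})$ is $1$, $0$ or
$-1$. These $2L$ differences sum to zero, so at most $L$ of them equal $-1$.
Therefore $\Gamma$ is a cell and
\[
\dim\Gamma\geq L.
\]

{\em Choosing the matrices.} A point of $S$ is a point of $\Gamma$ together
with a solution of (\ref{glue}). Let $(F,F')$ be one of the pairs of flags
appearing in (\ref{glue}), regarded as a function on $\Gamma$. The flag $F$
stays in one Schubert cell, and by (B2) the pair stays in one position $w$.
By (B1) we can write $F=h_1E$ for a morphism $h_1:\Gamma\to G$. Then
$h_1^{-1}F'$ lies in $\Omega_w$, so by (B1) again it equals $h_2wE$ for a
morphism $h_2:\Gamma\to B$. With $h=h_1h_2$ we have
\[
(F,F')=h\,(E,wE).
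\]
Each equation in (\ref{glue}) therefore asks that one matrix $\gamma$ should
carry $h(E,wE)$ to $h'(E,wE)$, where $h,h':\Gamma\to G$ are morphisms. Here
$w=u_k$ if $\gamma=\alpha_k$ and $w=v_k$ if $\gamma=\beta_k$. The condition
says precisely that $(h')^{-1}\gamma h\in B_w$. Hence
\[
S\cong\Gamma\times\prod_{k=1}^g(B_{u_k}\times B_{v_k}),
\]
which by (B1) is a cell of dimension $\dim\Gamma+2gb-L\geq2gb$.
\end{pf}

Theorems \ref{alt} and \ref{Pont} are now proved.

\section{The Pontryagin Ring: Proof of Theorem \ref{nonzero}}

Let $\eta_0\in\HS(\mnd)$ be the class with
\[
\pi^*\eta_0=\Delta^{2g-2}=\Bigl(\prod_{i<j}(x_i-x_j)^2\Bigr)^{g-1}.
\]
This is the class used in \cite{EK}. It has degree $2n(n-1)(g-1)$, and it
belongs to the Pontryagin ring by Proposition \ref{Pontgen}. Points of $\mnd$
determine flat $PU(n)$-connections on $\Sigma$, and the pairing
\begin{equation}\label{omega}
(\theta,\theta')\mapsto-\int_\Sigma\operatorname{tr}(\theta\wedge\theta')
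\end{equation}
on variations of flat connections descends to a closed $2$-form $\omega$ on
$\mnd$, the Atiyah--Bott symplectic form \cite[\S9]{AB}. Theorem
\ref{nonzero} is a consequence of

\begin{prop}\label{eta0}
If $m=(n-1)(g-1)$ then $\int_{\mnd}\eta_0\,\omega^m\neq0$.
\end{prop}

\begin{pf}
The entries above the diagonal of the $2g-2$ matrices
$\alpha_2,\beta_2,\dots,\alpha_g,\beta_g$ define a section of the bundle
$\bigoplus_{i<j}\mathcal{L}_{ij}^{\oplus(2g-2)}$ over $R/T$, whose Euler
class is $\Delta^{2g-2}$. A triangular unitary matrix is diagonal, so the
zero set of this section is
\[
Y=(R_1/T)\times D^{2g-2},
\]
where $D$ is the diagonal torus of $SU(n)$ and
\[
R_1=\{(\alpha,\beta)\in SU(n)^2:\alpha\beta=\zeta\beta\alpha\}.
\]
The section is transverse to zero. For by Lemma \ref{smooth} in genus one,
the commutator map is a submersion along $R_1$, so the projection
$R\to SU(n)^{2g-2}$ which forgets $(\alpha_1,\beta_1)$ is a submersion along
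$R_1\times D^{2g-2}$. Moreover the map $SU(n)\to\C^N$ given by the entries
above the diagonal is a submersion along $D$.

Next, $R_1$ is a single free $PU(n)$-orbit. For if $(\alpha,\beta)\in R_1$
and $v$ is a unit eigenvector of $\beta$ with eigenvalue $\lambda$, then
$\alpha^jv$ is a unit eigenvector with eigenvalue $\zeta^{-j}\lambda$. Thus
$v,\alpha v,\dots,\alpha^{n-1}v$ is an orthonormal basis, and the conditions
$\det\alpha=\det\beta=1$ read $\alpha^nv=(-1)^{n-1}v$ and
$\lambda^n=(-1)^{n-1}$. Every root of the last equation is an eigenvalue of
$\beta$, so $\lambda$ may be fixed in advance. This determines
$(\alpha,\beta)$ up to unitary conjugation, and conversely these formulas
define a point of $R_1$.

So $R_1/T$ is a flag manifold, on which $\Delta$ has integral $\pm n!$, and
$Y$ is connected. Since $T$ acts trivially on $D$, the restriction of
$\Delta$ to $Y$ is pulled back from $R_1/T$. Using (\ref{push}) we obtain
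\[
n!\int_{\mnd}\eta_0\,\omega^m
=\int_{R/T}\Delta^{2g-1}\,\pi^*\omega^m
=\pm\int_Y\Delta\,\pi^*\omega^m
=\pm\,n!\int_{D^{2g-2}}\iota^*\omega^m,
\]
where $\iota:D^{2g-2}\to\mnd$ is defined by fixing one point
$(\alpha_1,\beta_1)$ of $R_1$. The torus $D^{2g-2}$ has dimension $2m$, so it
remains to show that $\iota^*\omega$ is non-degenerate.

Cut $\Sigma$ along a circle through the base point into a one-holed torus,
carrying the first pair of generating loops, and a surface $\Sigma'$ of genus
$g-1$, carrying the other $2g-2$ loops. The flat $PU(n)$-connection with
holonomy $(\alpha_1,\beta_1,1,\dots,1)$ is trivial over $\Sigma'$. Choose
closed real $1$-forms $\theta_1,\dots,\theta_{2g-2}$, supported in the
interior of $\Sigma'$ and dual to its loops. For
$\xi_1,\dots,\xi_{2g-2}$ in the Lie algebra of $D$, subtracting
$\sum\xi_j\theta_j$ from the connection gives a flat connection representing
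$\iota(\exp\xi_1,\dots,\exp\xi_{2g-2})$. By (\ref{omega}), $\iota^*\omega$ is
therefore the translation-invariant form
\[
(\xi,\xi')\mapsto-\sum_{j,l}\operatorname{tr}(\xi_j\xi'_l)
\int_\Sigma\theta_j\wedge\theta_l .
\]
This is the tensor product of a positive definite inner product with the
intersection form of a closed surface of genus $g-1$, and so it is
non-degenerate.
\end{pf}

\end{document}
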